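\documentclass[12pt,a4paper]{article}
\usepackage[top=3.3cm, bottom=2.5cm, left=2.9cm, right=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newenvironment{myproof}{\par\noindent\emph{Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\title{A short proof of the forbidden induced subgraph characterization of normal Helly circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a \emph{normal Helly circular-arc graph} if it can be represented by arcs on a circle so that no three of the arcs cover the circle. Grippo and Safe determined the minimal forbidden induced subgraphs for this class. Their proof, and a later algorithmic one by Cao, rest on a long analysis of how the vertices attach to a chordless cycle. In this work, we give a short proof that needs no such analysis. We unroll the graph into a chordal covering graph, show with the theorem of Lekkerkerker and Boland that the result is an interval graph, and roll a segment of its interval model back into a circle.
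\end{abstract}

\section{Introduction}

A family of sets is a \emph{model} of a graph if its members correspond to the vertices in such a way that two vertices are adjacent exactly when their sets meet. \emph{Interval graphs} are the graphs with a model made of intervals on a line, and \emph{circular-arc graphs} are those with a model made of arcs on a circle. The minimal forbidden induced subgraphs for the first class were found by \citet{LB}. The second class has proved much harder to describe in this way, and most results, starting with those of \citet{Tucker}, concern its subclasses.

One such subclass consists of the \emph{normal Helly circular-arc graphs}, which have a model in which no three or fewer arcs cover the circle. \citet*{LSS} determined which circular-arc graphs are minimal forbidden induced subgraphs for this class and asked for the rest of the list. The answer, Theorem~\ref{thm:main} below, is due to \citet{GS}.

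We know of two earlier proofs. \citet{GS} fix a chordless cycle, sort the other vertices by the way they attach to it, and glue together interval models of the resulting pieces. Their argument runs through nineteen claims. Besides the theorem of Lekkerkerker and Boland, it uses the result of Lin, Soulignac, and Szwarcfiter and theorems of \citet{Gimbel} and \citet{FGMS} on the ends of interval models. The proof of \citet{Cao}, presented in full by \citet*{CGS}, also starts from a chordless cycle. It cuts the graph open by duplicating a closed neighborhood, and converts the obstructions to the new graph being an interval graph into forbidden subgraphs of the original one. That proof also gives a linear-time certifying algorithm, which ours does not.

Our starting point is recent work on the $r$-local covers of \citet{DJKK}. \citet*{AKK} proved that graphs without induced wheels have chordal covering graphs. \citet{AABKN} showed, for $r\geq4$, that the $r$-local cover of a connected graph is an interval graph exactly when the graph has a circular-arc model in which no $r$ or fewer arcs cover the circle. We borrow from them the idea of projecting the graphs of Lekkerkerker and Boland down from a chordal covering graph, as well as the count of added edges in Claim~\ref{claim:claw}. Their theorem does not include the case $r=3$, where chordless cycles of length four are allowed, and they obtain their circular-arc models by invoking Theorem~\ref{thm:main}.

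In this work, we prove Theorem~\ref{thm:main} itself by means of covering graphs. Two ingredients make this possible. The first is that the cycles of length four can be handled by examining a single configuration on six vertices (Claim~\ref{claim:six}). The second is a direct way of turning an interval model of a covering graph, periodic or not, into a normal Helly model (Claims~\ref{claim:shift} to~\ref{claim:model}). The only results used without proof are the theorem of Lekkerkerker and Boland, K\"onig's infinity lemma, and textbook facts on universal covering spaces.

\section{Preliminaries}

Graphs are simple and, with the exception of covering graphs, finite. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$, and $G[S]$ for the subgraph induced by $S$. A \emph{hole} is a chordless cycle on at least four vertices, and a graph without holes is \emph{chordal}. Arcs and intervals are closed. This loses no generality, because the members of a finite model can be shrunk to closed ones while keeping a common point for each edge.

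We need the following graphs, which have no edges other than those mentioned.
\begin{itemize}
\item The \emph{bipartite claw} consists of three paths $ca_jb_j$, $j=1,2,3$, sharing only $c$.
\item The \emph{umbrella} consists of a path $P$ on five vertices, a vertex adjacent to all five, and a vertex $z$ adjacent to the middle vertex of $P$.
\item The \emph{$k$-net}, $k\geq2$, consists of a path $P$ on $k+2$ vertices, a vertex $c$ adjacent to the interior vertices of $P$, and a vertex $z$ adjacent to $c$.
\item The \emph{$k$-tent}, $k\geq3$, consists of a path $P$ on $k$ vertices and a triangle $cdz$, where $c$ is adjacent to all vertices of $P$ but the last, and $d$ to all but the first.
\end{itemize}

\begin{thm}[\citealp{LB}]\label{thm:LB}
A graph is an interval graph if and only if it is chordal and contains no induced bipartite claw, umbrella, $k$-net with $k\geq2$, or $k$-tent with $k\geq3$.
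\end{thm}

For $k\geq4$, adding to a hole of length $k$ a vertex adjacent to all of it gives the \emph{$k$-wheel}, and adding an isolated vertex gives $C_k^*$. The graphs $G_1=K_{2,3}$, $G_2$, $G_4$, and the \emph{domino} consist of two vertices joined by three internally disjoint paths, of lengths $(2,2,2)$, $(2,2,3)$, $(2,3,3)$, and $(1,3,3)$, respectively. The graph $G_3$ is a hole of length five plus a vertex adjacent to both ends of one edge and to the vertex opposite that edge. Finally, $\overline{C_6}$ consists of two triangles joined by a perfect matching.

A \emph{covering graph} of a connected graph $G$ is a connected, possibly infinite, graph $H$ together with a map $\pi\colon V(H)\to V(G)$ that, for each vertex $x$, restricts to an isomorphism from $H[N_H[x]]$ onto $G[N_G[\pi(x)]]$. We write $\bar x$ for the image $\pi(x)$ and call $x$ a \emph{lift} of $\bar x$. Every vertex of $G$ has a lift, and $H$ is countable with finite degrees. Two further properties are immediate from the definition.
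\begin{itemize}
\item[(P1)] Two distinct vertices at distance at most two in $H$ have distinct images, and they are adjacent if and only if their images are.
\item[(P2)] If $Q$ is a clique of $G$, then each component of $H[\pi^{-1}(Q)]$ is a clique mapped bijectively onto $Q$. We call these components the \emph{copies} of $Q$.
\end{itemize}

The next result is contained in the case $r=3$ of Theorem~1 of \citet{AKK}, who also obtain it through the cycle space. We include a proof so that none of the work is left to the reference.

\begin{thm}[\citealp{AKK}]\label{thm:cover}
Every connected graph $G$ with no induced wheel has a chordal covering graph.
\end{thm}
\begin{myproof}
Take the simplicial complex formed by the vertices, edges, and triangles of $G$, and let $H$ be the $1$-skeleton of its universal covering space \citep[Section~1.3]{Hatcher}. The covering map is an isomorphism on the star of each vertex, so $H$ is a covering graph of $G$. A simply connected complex has trivial first homology. Hence the edge set of each cycle of $H$ is a sum, modulo $2$, of finitely many triangles of $H$.

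Suppose that $H$ has a hole $C$, and write $E(C)$ as a sum of triangles whose set $U$ of vertices is as small as possible. As $C$ contains no triangle, some $v\in U$ is not on $C$. Let $Z$ be the sum of those chosen triangles that contain $v$. All degrees in $Z$ are even. An edge at $v$ belongs neither to $C$ nor to the other triangles, so it is not in $Z$. Thus $Z$ lies in $H[U\cap N_H(v)]$, which is chordal because $G$ has no induced wheel. Decomposing $Z$ into cycles and repeatedly splitting them along chords, we write $Z$ as a sum of triangles within $U\cap N_H(v)$. Using these in place of the triangles containing $v$ makes $U$ smaller, a contradiction.
\end{myproof}

\section{Forbidden induced subgraph characterization of normal Helly circular-arc graphs}

This section is devoted to the proof of the following theorem.

\begin{thm}[\citealp{GS}]\label{thm:main}
The normal Helly circular-arc graphs are exactly the graphs having none of the following as an induced subgraph: the bipartite claw, the umbrella, the $k$-nets ($k\geq2$), the $k$-tents ($k\geq3$), the $k$-wheels ($k\geq4$), $G_1$, $G_2$, $G_3$, $G_4$, the domino, $\overline{C_6}$, and the graphs $C_k^*$ ($k\geq4$).
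\end{thm}
\begin{myproof}
The class is closed under taking induced subgraphs, so for the necessity it suffices to show that no listed graph has a normal Helly model. In such a model the arcs would cover the circle, since no listed graph is an interval graph. A minimal covering subfamily would have at least four arcs and hence represent a hole. This excludes the first four types, which are chordal. In a wheel, the arc of the central vertex would cover the circle together with the two arcs reaching farthest beyond its two ends. In $G_1$, three pairwise disjoint arcs would each have to contain one of the two gaps between two disjoint arcs, which is impossible. Finally, the arcs of any hole cover the circle. This excludes $C_k^*$, and it forces any two adjacent vertices outside a hole to have a common neighbor on it. But each of $G_2$, $G_3$, $G_4$, the domino, and $\overline{C_6}$ has two adjacent vertices with no common neighbor whose deletion leaves a hole.

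For the sufficiency, let $G$ contain none of the listed graphs. We may assume that $G$ is not an interval graph. Then $G$ has a hole by Theorem~\ref{thm:LB}, and it is connected because it has no induced $C_k^*$. Let $H$ be a chordal covering graph of $G$, as given by Theorem~\ref{thm:cover}.

Claims~\ref{claim:embed} to~\ref{claim:interval} show that $H$ has an interval model. Call $xy$ a \emph{false edge} if $x$ and $y$ are nonadjacent vertices of $H$ whose images are adjacent. By (P1), the ends of a false edge are at distance at least three.

\begin{claim}\label{claim:embed}
If distinct vertices $x$ and $y$ have the same image, then $xy'$ is a false edge for every neighbor $y'$ of $y$. Consequently, a connected induced subgraph of $H$ without false edges is mapped isomorphically onto an induced subgraph of $G$.
\end{claim}
\begin{proof}
The images of $x$ and $y'$ are adjacent, while $x$ and $y'$ are nonadjacent by (P1). So $\pi$ is injective on a connected induced subgraph without false edges, and it preserves adjacency and nonadjacency there.
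\end{proof}

\begin{claim}\label{claim:six}
Suppose that six vertices of $H$ induce a path $xpcqy$, an edge $cz$, and possibly the edge $pq$, but no other edge. Then neither $xz$ nor $yz$ is a false edge.
\end{claim}
\begin{proof}
By symmetry, suppose that $xz$ is a false edge. By (P1), the vertices $\bar p,\bar q,\bar z$ are distinct neighbors of $\bar c$, the vertex $\bar z$ is adjacent to neither $\bar p$ nor $\bar q$, and $\bar x,\bar y\notin N_G[\bar c]$. Thus $C=\bar c\,\bar p\,\bar x\,\bar z\,\bar c$ is a hole.

Neither $\bar x$ nor $\bar y$ is adjacent to all of $\bar p,\bar q,\bar z$. Otherwise $xq$ or $yp$ would be a false edge, so $p$ and $q$ would be nonadjacent, and the vertex in question would induce $G_1$ with $\bar c,\bar p,\bar q,\bar z$. In particular, $\bar x$ is nonadjacent to $\bar q$, and hence $\bar x\neq\bar y$.

The six images are therefore distinct. The graph they induce depends only on whether $pq$ is an edge and on the set $S$ of neighbors of $\bar y$ on $C$. This set is nonempty, as $G$ has no induced $C_4^*$. It contains neither $\bar c$ nor both of $\bar p$ and $\bar z$, and by (P1) it does not contain $\bar p$ if $pq$ is an edge. The table gives the induced graph in all remaining cases.
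\[
\begin{array}{l|ccccc}
S & \{\bar x\} & \{\bar z\} & \{\bar x,\bar z\} & \{\bar p\} & \{\bar x,\bar p\}\\[2pt] \hline
\rule{0pt}{2.6ex}pq\notin E(H) & G_2 & \text{domino} & G_3 & \text{domino} & G_3\\
pq\in E(H) & G_3 & G_3 & \overline{C_6} & - & -
\end{array}
\]
Every entry is forbidden in $G$.
\end{proof}

\begin{claim}\label{claim:claw}
$H$ contains no induced bipartite claw.
\end{claim}
\begin{proof}
Suppose it contains one, with paths $ca_jb_j$. By (P1), each false edge in it has the form $b_ia_j$ or $b_ib_j$ with $i\neq j$, and Claim~\ref{claim:six} rules out the first form. By (P1), only two of the $b_j$ could have the same image, and Claim~\ref{claim:embed} would then give a false edge of the first form. So the seven images are distinct, and they induce a bipartite claw with some edges added among $\bar b_1,\bar b_2,\bar b_3$. According as zero, one, two, or three edges are added, $G$ contains an induced bipartite claw, $C_5^*$, $G_4$, or $2$-net, a contradiction.
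\end{proof}

\begin{claim}\label{claim:rest}
$H$ contains no induced umbrella, $k$-net, or $k$-tent.
\end{claim}
\begin{proof}
Suppose it contains such a graph $F$, and let $P$ and $z$ be as in the definition of $F$. Each of the one or two other vertices is within distance two of all vertices of $F$, so it is on no false edge of $F$. The vertex $z$ is also within distance two of all vertices of $F$, except for the ends $x$ and $y$ of $P$ when $F$ is an umbrella or a net. In those cases Claim~\ref{claim:six} applies, with $c,p,q$ the neighbors in $F$ of $z$ and, along $P$, of $x$ and $y$, respectively. Hence $z$ is on no false edge of $F$ either.

Since $G$ has no induced copy of $F$, Claim~\ref{claim:embed} shows that $F$ has a false edge, and both its ends must be on $P$. Let $P'$ be a shortest subpath of $P$ whose ends form a false edge. It has at least four vertices. Applying Claim~\ref{claim:embed} to $P'$ minus either end, we see that the image of $P'$ induces a hole. The vertex $\bar z$ has no neighbor on this hole and, in particular, is not on it. So $G$ contains an induced $C_m^*$ for some $m\geq4$, a contradiction.
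\end{proof}

The compactness step in the next claim is standard \citep[compare][]{Halin}.

\begin{claim}\label{claim:interval}
$H$ has a model consisting of intervals $I(x)=[\ell(x),r(x)]$ with integer endpoints.
\end{claim}
\begin{proof}
By Theorem~\ref{thm:LB} and Claims~\ref{claim:claw} and~\ref{claim:rest}, every finite induced subgraph of $H$ has an interval model, which we may take with distinct endpoints. Such a model amounts to a linear order of the symbols $\ell(x)$ and $r(x)$. K\"onig's infinity lemma gives a linear order of all these symbols that represents $H$. Given two symbols, join their vertices by a path. Every symbol between the two belongs to a vertex on or adjacent to this path, so there are only finitely many. Hence the order embeds in the integers.
\end{proof}

Fix such a model. It need not be periodic, but Claims~\ref{claim:shift} and~\ref{claim:cuts} provide all the periodicity we need. Note that, by (P2), the copies of any clique of $G$ occupy pairwise disjoint intervals of the line. In particular, the lifts of each vertex are ordered from left to right.

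\begin{claim}\label{claim:shift}
The lifts of each vertex of $G$ are ordered like the integers, and the map $\tau$ sending each lift to the next lift of the same vertex is an automorphism of $H$.
\end{claim}
\begin{proof}
If $uw$ is an edge of $G$, its copies occupy disjoint intervals. So adjacency in $H$ is an order-preserving bijection between the lifts of $u$ and the lifts of $w$. If some vertex had a leftmost lift, then all vertices would, because $G$ is connected. The leftmost lifts would then induce a copy of $G$, although $G$ is not an interval graph. Likewise, there are no rightmost lifts. This proves the first assertion. The second follows because an order-preserving bijection takes successors to successors.
\end{proof}

\begin{claim}\label{claim:cuts}
There is an increasing sequence $(t_k)_{k\in\mathbb Z}$ of noninteger points, unbounded in both directions, such that the sets
\[
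R_k=\{x\colon \ell(x)>t_k\}\qquad\text{and}\qquad K_k=\{x\colon t_k\in I(x)\}
\]
satisfy $\tau(R_k)=R_{k+1}$ and $\tau(K_k)=K_{k+1}$ for every $k$.
\end{claim}
\begin{proof}
Fix a vertex $v$ of $H$ and put $v_k=\tau^k(v)$. Let $D_k$ be the vertex set of the component of $H-N_H[v_k]$ containing $v_{k+1}$. Then $\tau(D_k)=D_{k+1}$. The union $W$ of the intervals of $D_k$ is connected and misses $I(v_k)$, so it lies to the right of $I(v_k)$.

Suppose that $W$ has a largest point $b$. As $H$ is connected and infinite in both directions, its intervals cover the line, and so some $I(x)$ contains $b+\frac12$ and hence $b$. Then $x$ is outside $D_k$ and has a neighbor in it, so $x\in N_H[v_k]$. But now $I(x)$ meets $I(v_k)$ and contains $b$, so it also meets $I(v_{k+1})$, contrary to (P1).

Thus $W=[a,\infty)$ for some integer $a$. Put $t_k=a-\frac12$, which lies between $I(v_k)$ and $I(v_{k+1})$. An interval to the right of $t_k$ meets $W$ and misses $I(v_k)$, so its vertex is in $D_k$. Hence $R_k=D_k$. The other intervals meeting $W$ are exactly those containing $t_k$, so $K_k$ is the set of vertices outside $D_k$ with a neighbor in $D_k$. Both equalities now follow from $\tau(D_k)=D_{k+1}$.
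\end{proof}

\noindent\textbf{Constructing a circular-arc model for $G$.} Form a circle from $J=[t_0,t_1]$ by identifying its ends. For each vertex $u$ of $G$, let $X(u)$ be the set of points of $J$ that lie in the interval of some lift of $u$. Since $\tau(K_0)=K_1$, the set $X(u)$ contains $t_0$ if and only if it contains $t_1$. So we may regard the sets $X(u)$ as subsets of the circle, and doing so creates no new intersections.

\begin{claim}\label{claim:arcs}
Each $X(u)$ is an arc.
\end{claim}
\begin{proof}
The sets $R_k\setminus R_{k+1}$ partition $V(H)$, and $\tau$ maps each onto the next. The lifts of $u$ form one orbit of $\tau$, so exactly one of them, say $x$, has its left endpoint in $J$. Any other lift whose interval meets $J$ belongs to $K_0$, so there is at most one. If there is none, then $X(u)=I(x)\cap J$. If there is one, say $y$, then $I(\tau(y))$ contains $t_1$ and misses $I(y)$, so it starts in $J$. Hence $\tau(y)=x$, and $X(u)=[\ell(x),t_1]\cup[t_0,r(y)]$ is an arc.
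\end{proof}

\begin{claim}\label{claim:model}
The arcs $X(u)$ form a model of $G$ in which no three or fewer arcs cover the circle.
\end{claim}
\begin{proof}
Let $u$ and $w$ be distinct vertices of $G$. If $X(u)$ meets $X(w)$, then $u$ and $w$ have adjacent lifts, so they are adjacent. Conversely, if $u$ and $w$ are adjacent, choose adjacent lifts. After applying a power of $\tau$, we may assume that at least one of these lifts is in $R_0$ and neither is in $R_1$. The larger of their left endpoints then lies in $J$ and in both intervals, so $X(u)$ meets $X(w)$.

Suppose that at most three arcs cover the circle, and take as few as possible. They intersect pairwise, so they represent a clique $Q$ of $G$. The copies of $Q$ occupy disjoint intervals with integer endpoints, and together they cover $J$. Therefore a single copy covers $J$, and it contains vertices $x\in K_0$ and $y\in K_1$. As $\tau(x)\in K_1$, the vertex $y$ belongs to both $N_H[x]$ and $N_H[\tau(x)]$, contrary to (P1).
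\end{proof}

By Claims~\ref{claim:arcs} and~\ref{claim:model}, $G$ is a normal Helly circular-arc graph.
\end{myproof}

The graphs in Theorem~\ref{thm:main} are precisely the minimal forbidden induced subgraphs, because none of them properly contains another. Indeed, deleting a vertex from a graph of Theorem~\ref{thm:LB}, a wheel, or a $C_k^*$ leaves an interval graph or a hole. The smallest listed graphs are $G_1$, the $4$-wheel, and $C_4^*$, all on five vertices, and none of them is induced in the six-vertex graphs $G_2$, $G_3$, the domino, and $\overline{C_6}$. Finally, $G_4$ has seven vertices and no cycle shorter than five, so it could properly contain only $C_5^*$, and it does not.

\begin{thebibliography}{99}

\bibitem[Abrishami et~al.(2025a)Abrishami, Albrechtsen, Bowler, Knappe, and Nickel]{AABKN}
T.~Abrishami, S.~Albrechtsen, N.~Bowler, P.~Knappe, and J.~K. Nickel. Locally interval graphs are circular-arc graphs. arXiv:2512.19040, 2025a.

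\bibitem[Abrishami et~al.(2025b)Abrishami, Knappe, and Kobler]{AKK}
T.~Abrishami, P.~Knappe, and J.~Kobler. Locally chordal graphs. arXiv:2501.17320, 2025b.

\bibitem[Cao(2014)]{Cao}
Y.~Cao. Direct and certifying recognition of normal Helly circular-arc graphs in linear time. In \emph{Frontiers in Algorithmics (FAW 2014)}. Springer, 2014.

\bibitem[Cao et~al.(2017)Cao, Grippo, and Safe]{CGS}
Y.~Cao, L.~N. Grippo, and M.~D. Safe. Forbidden induced subgraphs of normal Helly circular-arc graphs: Characterization and detection. \emph{Discrete Appl. Math.}, 216:67--83, 2017.

\bibitem[de~Figueiredo et~al.(1997)de~Figueiredo, Gimbel, Mello, and Szwarcfiter]{FGMS}
C.~M.~H. de~Figueiredo, J.~Gimbel, C.~P. Mello, and J.~L. Szwarcfiter. Sources and sinks in comparability graphs. \emph{Order}, 14:75--83, 1997.

\bibitem[Diestel et~al.(2022)Diestel, Jacobs, Knappe, and Kurkofka]{DJKK}
R.~Diestel, R.~W. Jacobs, P.~Knappe, and J.~Kurkofka. Canonical graph decompositions via coverings. arXiv:2207.04855, 2022.

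\bibitem[Gimbel(1988)]{Gimbel}
J.~Gimbel. End vertices in interval graphs. \emph{Discrete Appl. Math.}, 21:257--259, 1988.

\bibitem[Grippo and Safe(2012)]{GS}
L.~N. Grippo and M.~D. Safe. On circular-arc graphs having a model with no three arcs covering the circle. In \emph{Anais do XLIV Simp\'osio Brasileiro de Pesquisa Operacional}, pages 4093--4104. SOBRAPO, 2012. arXiv:1402.2641.

\bibitem[Halin(1982)]{Halin}
R.~Halin. Some remarks on interval graphs. \emph{Combinatorica}, 2:297--304, 1982.

\bibitem[Hatcher(2002)]{Hatcher}
A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[Lekkerkerker and Boland(1962)]{LB}
C.~G. Lekkerkerker and J.~Ch. Boland. Representation of a finite graph by a set of intervals on the real line. \emph{Fund. Math.}, 51:45--64, 1962.

\bibitem[Lin et~al.(2013)Lin, Soulignac, and Szwarcfiter]{LSS}
M.~C. Lin, F.~J. Soulignac, and J.~L. Szwarcfiter. Normal Helly circular-arc graphs and its subclasses. \emph{Discrete Appl. Math.}, 161:1037--1059, 2013.

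\bibitem[Tucker(1974)]{Tucker}
A.~Tucker. Structure theorems for some circular-arc graphs. \emph{Discrete Math.}, 7:167--195, 1974.

\end{thebibliography}

\end{document}
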